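\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\title[Klt complements over Stein spaces]{On boundedness of klt complements for generalized pairs over Stein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{stepa}{Step}
\newtheorem{stepb}{Step}
\newtheorem{stepc}{Step}

\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
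\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\begin{abstract}
We prove that generalized $\epsilon$-lc pairs of Fano type have klt complements of bounded index, for coefficients in a DCC set with rational closure. The result holds for algebraic varieties and for complex analytic spaces, and over a Stein base the complement exists globally. The main step is an analytic form of the Birkar--Shokurov conjecture on Cartier divisors. We deduce it from the recently announced algebraic case by approximating a resolution along a fiber.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to construct klt complements of bounded index for generalized pairs over an arbitrary Stein base.

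Birkar \cite{bir19} proved the boundedness of lc complements for Fano type contractions. Filipazzi--Moraga \cite{fm} extended this to generalized pairs with DCC coefficients, and Hashizume \cite{has} carried it over to complex analytic spaces. An lc complement may be much more singular than the pair one starts from. Shokurov conjectured that an $\epsilon$-lc pair has a \emph{klt} complement of bounded index, and the version of this conjecture for generalized pairs was studied in \cite{fm}, where the case of a zero-dimensional base was settled. For usual algebraic pairs with coefficients in a finite rational set, the conjecture was proved over curves by Birkar \cite{bir23}, over surfaces by Chen \cite{chen}, and in general in two preprints of OpenAI \cite{oa1,oa2}.

We prove it for generalized pairs with DCC coefficients in the analytic category. We say that $X$ is \emph{locally of Fano type over $Z$} if $X$ is of Fano type over a neighborhood of each point of $Z$.

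\begin{thm}\label{thm-main}
Let $d$ and $p$ be positive integers, let $\epsilon\in(0,1]$, and let $\Lambda\subset[0,1]$ be a DCC set whose closure is contained in $\Q$. Then there is a positive multiple $n$ of $p$, depending only on $d$, $p$, $\epsilon$, and $\Lambda$, with the following property. Let $\pi\colon(X,B+M)\to Z$ be a generalized $\epsilon$-lc pair with nef part $\bM$. Assume that
\begin{itemize}
\item $\pi$ is a contraction of normal analytic varieties, $\dim X=d$, and $Z$ is Stein,
\item the coefficients of $B$ lie in $\Lambda$ and $p\bM$ is b-Cartier,
\item $X$ is locally of Fano type over $Z$, and
\item $-(K_X+B+M)$ is nef over $Z$.
\end{itemize}
Then there is a $\Q$-divisor $B^+\geq B$ on the whole of $X$ such that $(X,B^++M)$ is generalized $\frac1n$-lc and $n(K_X+B^++M)\sim0$.
\end{thm}

The base is not shrunk in this statement. Thus $B$ may have infinitely many components, and the local Cartier indices of $K_X+B+M$ may be unbounded on $X$.

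Theorem \ref{thm-main} rests on the following form of the Birkar--Shokurov conjecture. It has no hypothesis on the coefficients of $B$ or of $\bM$.

\begin{thm}\label{thm-cartier}
For a positive integer $d$ and $\epsilon\in(0,1]$, there is $\tau\in(0,1]$ with the following property. Let $\pi\colon(X,B+M)\to Z$ be a generalized $\epsilon$-lc pair of dimension $d$, where $\pi$ is a contraction of normal analytic varieties. Assume that $X$ is locally of Fano type over $Z$ and that $-(K_X+B+M)$ is nef over $Z$.
\begin{enumerate}[(i)]
\item Let $E$ be a prime divisor over $X$ whose image $V$ in $Z$ is not $Z$, and let $\cI_V$ be the ideal sheaf of $V$. Then
$$a(E,X,B+M)\geq\tau\ord_E(\cI_V).$$
\item Suppose that $Z$ is Stein and $\dim Z>0$. For every closed discrete set $P\subset Z$, there is a non-zero holomorphic function $h$ on $Z$, vanishing on $P$, such that $(X,(B+\tau\ddiv(\pi^*h))+M)$ is generalized lc.
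\end{enumerate}
\end{thm}

Let us compare these results with the closest earlier ones. The complements in \cite[Theorem 1.3]{has} are lc and exist over a neighborhood of a point, whereas ours are klt and global. The theorems of \cite{oa1,oa2} concern usual algebraic pairs near a point of the base, and their complement statements assume a finite set of coefficients. For usual algebraic pairs, the equivalence between bounded klt complements and the Cartier divisor statement is due to Chen \cite{chen}. We also borrow from \cite{bir23,chen} the device of adding a small multiple of a Cartier divisor to the boundary, taking an lc complement, and removing the divisor again.

The first difficulty is that an analytic germ need not be algebraic, so \cite{oa2} cannot be applied to it directly. Perturbing the equations of $X$ does not obviously preserve normality, the $\Q$-Cartier property, or discrepancies. We therefore apply Artin approximation \cite{artin} to a resolution, and rebuild the singular variety from the approximating manifold. The second difficulty is that nefness on a fiber need not spread to a Zariski neighborhood. We deal with it by absorbing the nef part into an ample divisor before approximating. Finally, klt complements over different open sets do not glue. We prove instead that the fixed part of the linear system of all $n$-complements is klt. This is a local property, and it yields a global complement by a Baire category argument.

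We record two consequences. The first is the algebraic form of Theorem \ref{thm-main}.

\begin{cor}\label{cor-alg}
Theorem \ref{thm-main} holds, with an algebraic $B^+$, for contractions of normal complex algebraic varieties with $Z$ affine.
\end{cor}

The second is an analytic counterpart of Birkar's theorem on the bases of Fano fibrations \cite{bir23}.

\begin{cor}\label{cor-base}
There is $\delta>0$, depending only on $d$, $p$, $\epsilon$, and $\Lambda$, such that in the situation of Theorem \ref{thm-main} every point of $Z$ has a neighborhood that underlies a generalized $\delta$-lc pair. In particular, $Z$ is $\delta$-lc if it is $\Q$-Gorenstein.
\end{cor}

We should be clear about the limits of these results. The constant $\tau$ comes from the main theorem of the preprint \cite{oa2}, which we use without reproving, and it is not effective. Moreover, we do not show that the complement can be chosen $\epsilon$-lc with the same $\epsilon$. That stronger form of Shokurov's conjecture, and the closely related ACC for minimal log discrepancies, are not settled here.

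The paper is organized as follows. Section \ref{sec-pre} fixes the notation and lists the results that we quote. Section \ref{sec-cartier} contains the approximation argument and the proof of Theorem \ref{thm-cartier}. Theorem \ref{thm-main} and the corollaries are proved in Section \ref{sec-compl}.

\section{Preliminaries}\label{sec-pre}

Our terminology is that of \cite[Section 2]{has} and \cite{fujino}. Algebraic varieties are defined over $\C$. For the direct image, comparison, and base change theorems of Grauert, we refer to \cite[Chapter III]{bs}.

\subsection{Divisors and morphisms}

Let $\pi\colon X\to Z$ be a contraction of normal analytic varieties and let $z\in Z$. After shrinking $Z$ around $z$, resolution of singularities and Hironaka's Chow lemma \cite{hironaka} provide a bimeromorphic morphism $g\colon Y\to X$ with the following properties.
\begin{itemize}
\item $Y$ is smooth and projective over $Z$, and it dominates a given proper bimeromorphic model of $X$.
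\item A given coherent fractional ideal becomes invertible on $Y$.
\item The exceptional locus, the divisor of this ideal, and the transforms of finitely many given divisors lie in a simple normal crossing (snc) divisor $\Sigma$ with finitely many components.
\item There is an effective $g$-exceptional divisor $G$ with $-G$ ample over $X$.
\end{itemize}
All resolutions below are chosen in this way, and we write $\rho=\pi\circ g$.

Let $\Sigma$ be an snc divisor on a manifold $Y$. We count $Y$ itself among the strata of $\Sigma$. A section $\sigma$ of a line bundle is \emph{transversal to $\Sigma$ at $y$} if its restriction to each stratum through $y$ has non-zero $1$-jet at $y$. In this case, near $y$, the divisor $\ddiv(\sigma)$ is smooth or empty and $\Sigma+\ddiv(\sigma)$ is reduced and snc. If $\sigma_1,\dots,\sigma_r$ generate the line bundle and $\sigma$ is any section, then Sard's theorem shows that $\sigma+\sum a_i\sigma_i$ is everywhere transversal to $\Sigma$ for almost all $(a_i)\in\C^r$.

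\begin{lem}\label{lem-baire}
Let $\pi\colon X\to Z$ be a contraction of normal analytic varieties with $Z$ Stein. Let $\mathcal{L}$ be a reflexive sheaf of rank one on $X$, and let $\cF\subset\pi_*\mathcal{L}$ be a coherent subsheaf. Suppose that for each $j\in\Z_{>0}$ we are given
\begin{itemize}
\item a connected Stein open set $U_j\subset Z$ and a compact set $W_j\subset U_j$,
\item non-zero sections $s_{j1},\dots,s_{jr_j}\in\cF(Z)$ generating $\cF$ over $U_j$,
\item a resolution $Y_j\to\pi^{-1}(U_j)$ on which the meromorphic functions $s_{ji}/s_{j1}$ generate an invertible sheaf $\cN_j$, and an snc divisor $\Sigma_j$ on $Y_j$.
\end{itemize}
Then there is $s\in\cF(Z)$ such that, for every $j$, the section $s/s_{j1}$ of $\cN_j$ is transversal to $\Sigma_j$ at all points over $W_j$.
\end{lem}

\begin{proof}
We give all spaces of sections their Fr\'echet topologies. The map $\cO(U_j)^{r_j}\to\cF(U_j)$ is surjective because $U_j$ is Stein, so it is open. Its composite with
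$$\cF(U_j)\to\cN_j(Y_j),\qquad s\mapsto s/s_{j1},$$
is continuous. Hence the latter map is continuous.

Let $\mathcal{G}_j\subset\cF(Z)$ be the set of sections satisfying the $j$-th condition. The inverse image of $W_j$ in $Y_j$ is compact, so $\mathcal{G}_j$ is open. For any $s\in\cF(Z)$, we have $s+\sum_i a_is_{ji}\in\mathcal{G}_j$ for almost all $(a_i)$, so $\mathcal{G}_j$ is dense. By Baire's theorem, $\bigcap_j\mathcal{G}_j$ is not empty.
\end{proof}

\subsection{Generalized pairs}

We use generalized pairs \cite{bz} in the analytic form of \cite[Definition 2.12]{has}. Let $(X,B+M)\to Z$ be one, with nef part $\bM$. On a resolution $g\colon Y\to X$ to which $\bM$ descends, we write
$$K_Y+B_Y+M_Y=g^*(K_X+B+M),\qquad M_Y=\bM_Y.$$
When $p\bM$ is b-Cartier, we choose $Y$ so that $pM_Y$ is Cartier. The pair is \emph{generalized $\epsilon$-lc} if all generalized log discrepancies $a(E,X,B+M)$ are at least $\epsilon$. If $\epsilon\in(0,1]$ and $B_Y$ has snc support, this means that the coefficients of $B_Y$ are at most $1-\epsilon$. The relation $n(K_X+B+M)\sim0$ means that $n(B+M)$ is integral and $\omega_X^{[n]}(nB+nM)\cong\cO_X$.

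\begin{lem}\label{lem-perturb}
Let $(X,B+M)\to Z$ be as in Theorem \ref{thm-cartier}, and let $z\in Z$. After shrinking $Z$ around $z$, we can choose the resolution $g\colon Y\to X$ and the divisor $\Sigma\supset\Supp B_Y$ so that there is a $\Q$-divisor $\Theta$ supported on $\Sigma$ with the following properties.
\begin{enumerate}[(a)]
\item Each coefficient of $\Theta-B_Y$ has absolute value at most $\epsilon/2$.
\item Each component of $\Theta$ with negative coefficient is $g$-exceptional.
\item $-(K_Y+\Theta)$ is ample over $Z$.
\end{enumerate}
In particular, every component $E$ of $\Sigma$ satisfies
\begin{equation}\label{eq-compare}
\epsilon/2\leq1-\coeff_E\Theta\leq2a(E,X,B+M).
\end{equation}
\end{lem}

\begin{proof}
Near $\pi^{-1}(z)$, take a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample over $Z$. Include $\Delta$ among the divisors to be resolved, and write $K_Y+\Delta_Y=g^*(K_X+\Delta)$. For $0<\lambda<1$, the divisor
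$$H_\lambda=-(1-\lambda)(K_X+B+M)-\lambda(K_X+\Delta)$$
is ample on $\pi^{-1}(z)$. Put $\Theta_0=(1-\lambda)B_Y+\lambda\Delta_Y+\eta G$. Then
$$-(K_Y+\Theta_0)=(1-\lambda)M_Y+g^*H_\lambda-\eta G,$$
which is ample on $\rho^{-1}(z)$ when $\eta>0$ is small.

We choose first $\lambda$ and then $\eta$ small, and we raise the coefficients of $\Theta_0$ slightly to rational numbers. This gives $\Theta$ satisfying (a) and (b), with $-(K_Y+\Theta)$ ample on $\rho^{-1}(z)$. Shrinking $Z$, we obtain (c). The inequalities (\ref{eq-compare}) follow from (a) and $a(E,X,B+M)\geq\epsilon$.
\end{proof}

In the algebraic category, such a divisor $\Theta$ gives back a log Fano pair.

\begin{lem}\label{lem-push}
Let $g\colon Y\to X$ be a birational morphism of normal algebraic varieties that are projective over an affine variety. Suppose that $Y$ is smooth and $\Sigma$ is an snc divisor on $Y$. Let $\epsilon\in(0,\frac12]$, and let $\Theta$ be a $\Q$-divisor supported on $\Sigma$ with coefficients at most $1-\epsilon$. Assume that the negative part of $\Theta$ is $g$-exceptional and $-(K_Y+\Theta)$ is ample.

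Then there is a $\Q$-divisor $B'\geq0$ such that $(X,B')$ is $\epsilon$-lc, $-(K_X+B')$ is ample, and $a(E,X,B')=1-\coeff_E\Theta$ for every component $E$ of $\Sigma$.
\end{lem}

\begin{proof}
Take a small ample $\Q$-divisor $H$ on $X$ such that $-(K_Y+\Theta)-g^*H$ is ample. By Bertini's theorem, this divisor is $\Q$-linearly equivalent to $\frac1mA$, where $m\geq2$ and $A$ is smooth and transversal to $\Sigma$. Put $B'=g_*(\Theta+\frac1mA)$. Then $B'\geq0$ and $K_X+B'\sim_\Q-H$. Moreover, $g^*(K_X+B')=K_Y+\Theta+\frac1mA$. All the assertions follow.
\end{proof}

\subsection{Known results}

The following two theorems are the essential inputs.

\begin{thm}[Uniform Cartier sections, \cite{oa2}]\label{thm-oa}
For a positive integer $e$ and $\epsilon>0$, there is $\tau_0(e,\epsilon)>0$ with the following property. Let $f\colon X\to Z$ be a Fano type contraction of normal quasi-projective varieties with $\dim X=e$ and $\dim Z>0$. Let $(X,B)$ be an $\epsilon$-lc pair with rational coefficients such that $-(K_X+B)$ is nef over $Z$. Then, on a neighborhood of any closed point $z\in Z$, there is an effective Cartier divisor $D$ passing through $z$ such that $(X,B+\tau_0(e,\epsilon)f^*D)$ is lc over this neighborhood.
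\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{has}}]\label{thm-has}
For $d$, $p$, and $\Lambda$ as in Theorem \ref{thm-main}, there is $n_1(d,p,\Lambda)\in\Z_{>0}$ with the following property. Let $(X,B+M)\to Z$ be a generalized lc pair of dimension $d$, where $X\to Z$ is a Fano type contraction of normal analytic varieties. Suppose that the coefficients of $B$ lie in $\Lambda$, that $p\bM$ is b-Cartier, and that $-(K_X+B+M)$ is nef over $Z$. Then, over a neighborhood of any point of $Z$, there is $C\geq B$ such that $(X,C+M)$ is generalized lc and $n_1(K_X+C+M)\sim0$.
\end{thm}

We also use the following facts on a normal projective variety $F$ of dimension $e$.
\begin{enumerate}[(F1)]
\item The varieties $F$ that carry an $\epsilon$-lc pair $(F,\Delta)$ with $-(K_F+\Delta)$ ample form a bounded family \cite[Theorem 1.1]{bir21}.
\item If $F$ is of klt type and varies in a bounded family, then there is a fixed $I\in\Z_{>0}$ such that $ID$ is Cartier for every $\Q$-Cartier Weil divisor $D$ on $F$ \cite{hj}.
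\item Let $(F,\Delta)$ be $\epsilon$-lc, and let $A$ be very ample with $A^e\leq v$. Let $D\geq0$ be $\R$-Cartier, and suppose that $A-\Delta$ and $A-D$ are pseudo-effective. Then $(F,\Delta+tD)$ is lc for some $t=t(e,v,\epsilon)>0$ \cite[Theorem 1.8]{bir21}.
\item If $(F,\Delta)$ is klt, every $(K_F+\Delta)$-negative extremal ray is spanned by a curve $C$ with $(K_F+\Delta)\cdot C\geq-2e$ \cite{kawamata}.
\item If $(F,\Delta)$ is klt, $-(K_F+\Delta)$ is ample, and $D$ is a nef Cartier divisor, then $|kD|$ is base point free for some $k\geq2$ depending only on $e$ \cite{kollar}.
\end{enumerate}

\section{Uniform Cartier sections}\label{sec-cartier}

In this section we prove Theorem \ref{thm-cartier}. The first two propositions concern the following data.
\begin{itemize}
\item $\Omega\subset\C^m$ is an open neighborhood of $0$, with coordinates $x=(x_1,\dots,x_m)$. We put $R=\cO_{\Omega,0}$ and denote its maximal ideal by $\fm$.
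\item $Y$ is a complex manifold of pure dimension $e\geq1$, and $\rho\colon Y\to\Omega$ is a projective morphism. We write $Y_k$ for the subspace defined by $\fm^k$. The fiber $Y_1$ is non-empty and connected.
\item $g\colon Y\to\PP^l\times\Omega$ is a morphism over $\Omega$ that has rank $e$ on a dense subset.
\item $D_1,\dots,D_r$ are smooth, possibly disconnected, divisors whose sum is snc.
\end{itemize}
We call $D_i$ \emph{contracted} if $\dim g(D_i)\leq e-2$.

\begin{prop}\label{prop-approx}
For every sufficiently large $N$, there exist
\begin{itemize}
\item an affine variety $U$, \'etale over $\mathbb{A}^m$, with a point $u$ over $0$,
\item a smooth algebraic variety $Y'$ of dimension $e$, projective over $U$, with a morphism $g'\colon Y'\to\PP^l\times U$ over $U$,
\item smooth divisors $D'_1,\dots,D'_r$ on $Y'$ whose sum is snc, and
\item an isomorphism $Y'_N\cong Y_N$ over $\PP^l\times\Spec R/\fm^N$, where $Y'_N$ is defined by the $N$-th power of the ideal of $u$,
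\end{itemize}
such that the following hold.
\begin{enumerate}[(i)]
\item The isomorphism identifies $D'_i\cap Y'_N$ with $D_i\cap Y_N$. It identifies the restrictions of $\cO_{Y'}(D'_i)$ and $\omega_{Y'}$ to $Y'_1$ with those of $\cO_Y(D_i)$ and $\omega_Y$ to $Y_1$.
\item $g'$ is generically finite onto its image.
\item If $D_i$ is contracted, then $\dim g'(D'_i)\leq e-2$.
\end{enumerate}
\end{prop}

\begin{proof}
We proceed in four steps.

\begin{stepa}
We describe the data by finitely many elements of $R$.

After shrinking $\Omega$, we embed $Y$ into $Q\times\Omega$, where $Q=\PP^a\times\PP^l$, so that $g$ is induced by the projection. Let $c$ be the codimension of $Y$. By relative GAGA \cite{gr}, the germ of $Y$ along $Y_1$ comes from a closed subscheme $Y_R\subset Q\times\Spec R$. Likewise, $\cO_Y(D_i)$ and its canonical section come from a line bundle $\mathcal{L}_i$ on $Y_R$ with a section $\sigma_i$.

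At a point of $Y_1$, the algebraic and the analytic local rings have the same completion. Hence $Y_1$ is covered by finitely many affine open subsets of $Q\times\Spec R$, on each of which the ideal of $Y_R$ is generated by $c$ elements. We fix these open sets and generators.

Let $W\subset\PP^l\times\Omega$ be the union of the images of the contracted $D_i$, and let $T=(T_0,\dots,T_l)$ be homogeneous coordinates. Take finitely many homogeneous equations of $W$ in $R[T]$, together with equations in $R$ of the image of $W$ in $\Omega$. Let $J\subset R[T]$ be the ideal they generate. Its zero set is the cone over $W$, which has dimension at most $e-1$. Put $\fn=(x,T)$. Then there are linear forms $q_1,\dots,q_{e-1}$ in $(x,T)$ and an integer $b$ such that
\begin{equation}\label{eq-dim}
\fn^b\subset J+(q_1,\dots,q_{e-1})+\fn^{b+1}.
\end{equation}

By \cite[\S8]{ega}, there is a finitely generated $\C[x]$-subalgebra $R_0\subset R$ over which $Y_R$, the pairs $(\mathcal{L}_i,\sigma_i)$, the chosen open sets and local equations, and the generators of $J$ are all defined. Enlarging $R_0$, we may assume that two further statements hold over $R_0$:
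\begin{itemize}
\item the $c$ local equations generate the ideal on each chosen open set, and
\item the generators of $J$ vanish on the zero scheme of $\sigma_i$ for each contracted $D_i$.
\end{itemize}
\end{stepa}

\begin{stepa}
We construct $Y'$ and prove (i).

Let $N\geq2$. By Artin's theorem \cite[Theorem 1.10]{artin}, there is a $\C[x]$-algebra homomorphism $\varphi$ from $R_0$ to the henselization of $\C[x]_{(x)}$ that is congruent to the inclusion modulo $\fm^N$. It factors through the coordinate ring of an affine \'etale neighborhood $(U,u)$ of $0$. We define $Y'\subset Q\times U$ and $(\mathcal{L}'_i,\sigma'_i)$ by base change along $\varphi$. Let $g'$ be the projection and $D'_i$ the zero scheme of $\sigma'_i$. By construction, $Y'_N=Y_N$ inside $Q\times\Spec R/\fm^N$, compatibly with the line bundles and their sections.

We identify an analytic neighborhood of $u$ with one of $0$. At any point of $Y_1$, the scheme $Y'$ is defined by $c$ equations that agree with those of $Y$ modulo $\fm^N$. Their differentials at that point are therefore independent, and $Y'$ is smooth of dimension $e$ there. The sections $\sigma'_i$ have the same $1$-jets as the $\sigma_i$ at that point. Thus the $D'_i$ are smooth divisors with snc sum near $Y_1$.

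Since $Y'\to U$ is proper, we may shrink $U$ so that these properties hold everywhere and every component of $Y'$ and of $D'_i$ meets $Y_1$. Then $Y'$ is irreducible because $Y_1$ is connected. We have $\cO_{Y'}(D'_i)=\mathcal{L}'_i$ and
$$\Omega^1_{Y'}|_{Y_1}=\Omega^1_{Y_2}|_{Y_1}=\Omega^1_Y|_{Y_1}.$$
This proves (i).
\end{stepa}

\begin{stepa}
We prove (ii).

Fix $y\in Y_1$ and $e$ functions on $Q\times\Omega$ that restrict to local coordinates of $Y$ at $y$. Some $e\times e$ minor of the Jacobian matrix of $g$ has finite order $\mu$ at $y$. The same functions are local coordinates of $Y'$ at $y$, and in these coordinates $g$ and $g'$ have the same Taylor expansion in degrees less than $N$. If $N\geq\mu+2$, the corresponding minor of $g'$ is not identically zero.
\end{stepa}

\begin{stepa}
We prove (iii).

Let $J'$ be generated by the images under $\varphi$ of the generators of $J$. If $N>b$, then (\ref{eq-dim}) holds with $J'$ in place of $J$. By Nakayama's lemma and Krull's theorem, the zero set of $J'$ in $\mathbb{A}^{l+1}\times U$ has dimension at most $e-1$ at $(0,u)$.

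Let $D'$ be a component of $D'_i$, where $D_i$ is contracted. The cone over $g'(D')$ is irreducible and lies in this zero set. It contains $(0,u)$ because $D'$ meets $Y_1$. Hence $\dim g'(D')+1\leq e-1$.
\end{stepa}

Any $N\geq\max\{\mu+2,b+1\}$ therefore has the required properties.
\end{proof}

\begin{prop}\label{prop-point}
Let $\epsilon\in(0,\frac12]$, and let $\Theta=\sum\theta_iD_i$ be a $\Q$-divisor. Assume that
\begin{itemize}
\item $\dim Y_1<e$ and the map $R\to(\rho_*\cO_Y)_0$ is surjective,
\item $\theta_i\leq1-\epsilon$ for all $i$, and $D_i$ is contracted whenever $\theta_i<0$, and
\item $-(K_Y+\Theta)$ is ample on $Y_1$.
\end{itemize}
If $E$ is a component of $D_i$ contained in $Y_1$, then
$$1-\theta_i\geq\tau_0(e,\epsilon)\ord_E(\fm).$$
\end{prop}

\begin{proof}
Write $\tau_0=\tau_0(e,\epsilon)$ and fix an integer $k>(1-\theta_i)/\tau_0$. The spaces $H^0(Y_N,\cO_{Y_N})$ are finite dimensional, so they form a Mittag-Leffler system. By Grauert's comparison theorem, its limit is the completion of $(\rho_*\cO_Y)_0$. Hence, for all large $N$,
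\begin{equation}\label{eq-ml}
\operatorname{Im}\bigl(H^0(Y_N,\cO_{Y_N})\to H^0(Y_k,\cO_{Y_k})\bigr)=\operatorname{Im}\bigl(R\to H^0(Y_k,\cO_{Y_k})\bigr).
\end{equation}
We apply Proposition \ref{prop-approx} with such an $N$.

Let $Y'\to X'$ and $Y'\to Z'$ be the contractions in the Stein factorizations of $g'$ and of $Y'\to U$. They induce a contraction $f\colon X'\to Z'$ of normal varieties, and $Z'$ is affine. Since $Y_1$ is connected and has dimension less than $e$, there is a unique point $z'\in Z'$ over $u$, and $\dim Z'>0$.

Put $\Theta'=\sum\theta_jD'_j$. By Proposition \ref{prop-approx} (ii) and (iii), the morphism $Y'\to X'$ is birational and contracts the negative part of $\Theta'$. By Proposition \ref{prop-approx} (i), the divisor $-(K_{Y'}+\Theta')$ is ample on $Y'_1$. It is thus ample after shrinking $U$. Lemma \ref{lem-push} gives an $\epsilon$-lc pair $(X',B')$ with $-(K_{X'}+B')$ ample.

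The variety $E\subset Y_1=Y'_1$ has dimension $e-1$ and lies in $D'_i$. So it is a component of $D'_i$, and $a(E,X',B')=1-\theta_i$. By Theorem \ref{thm-oa}, there is a non-zero function $h'\in\cO_{Z',z'}$, vanishing at $z'$, whose order $\nu$ along $E\subset Y'$ satisfies
$$\tau_0\nu\leq1-\theta_i.$$
In particular, $\nu+1\leq k$.

The function $h'$ restricts to $Y'_N=Y_N$. By (\ref{eq-ml}), there is $h\in R$ with the same restriction to $Y_k$. As $h'$ vanishes at the points of $Y_1$, we have $h\in\fm$.

Let $\cI$ be the ideal of $E$ in $Y_k$. On both $Y$ and $Y'$, the ideal of $Y_k$ is contained in the $(\nu+1)$-st power of the ideal of $E$. Therefore, on either manifold, a function has order greater than $\nu$ along $E$ if and only if its restriction to $Y_k$ is a section of $\cI^{\nu+1}$. This fails for $h'$, so it fails for $h$. We conclude that $\ord_E(\fm)\leq\ord_E(h)\leq\nu$.
\end{proof}

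We pass from points to subvarieties by slicing.

\begin{proof}[Proof of Theorem \ref{thm-cartier}]
We set
$$\tau=\min\Bigl\{1,\ \tfrac12\tau_0(1,\epsilon/2),\ \dots,\ \tfrac12\tau_0(d,\epsilon/2)\Bigr\}.$$

(i) Put $k=\dim V$. We apply Lemma \ref{lem-perturb} at a smooth point of $V$. We choose the resolution so that $E$ appears in $\Sigma$ and $\cI_V\cO_Y=\cO_Y(-F_V)$ with $\Supp F_V\subset\Sigma$.

After shrinking further, we may assume that $Z$ is closed in a polydisc $\Omega\subset\C^m$, that $X$ is closed in $\PP^l\times\Omega$, and that
$$V=\{x_{k+1}=\dots=x_m=0\}.$$
We replace $E$ by one of its components that still maps onto $V$. This changes neither side of the desired inequality.

Let $\lambda=(x_1,\dots,x_k)$, and for $c\in\C^k$ put $Y^c=(\lambda\circ\rho)^{-1}(c)$. Let $W\subset X$ be the image of the exceptional locus, so $\dim W\leq d-2$. We apply Sard's theorem to the strata of $\Sigma$ and to a decomposition of $W$ into submanifolds. It gives a point $v=(c,0)\in V$ such that
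\begin{itemize}
\item $Y^c$ is smooth of pure dimension $e=d-k$ and transversal to every stratum of $\Sigma$, and
\item $W\cap\{\lambda=c\}$ has dimension at most $e-2$.
\end{itemize}
When $k=0$, we simply have $Y^c=Y$.

We check that Proposition \ref{prop-point} applies to $Y^c\to\Omega$, the point $v$, the divisor $\Theta|_{Y^c}$, and the number $\epsilon/2$. The exceptional locus of $g$ meets $Y^c$ in a nowhere dense set, so $g|_{Y^c}$ has rank $e$ on a dense subset. The restrictions of the $g$-exceptional divisors are contracted by the choice of $c$. The fiber of $Y^c$ over $v$ is $\rho^{-1}(v)$. It is connected, and it has dimension less than $e$ because it lies in the divisor $F_V|_{Y^c}$. Since $\omega_{Y^c}\cong\omega_Y|_{Y^c}$, the conditions on $\Theta|_{Y^c}$ follow from Lemma \ref{lem-perturb}.

It remains to check surjectivity. The variety $X$ has rational singularities, and $R^j\pi_*\cO_X=0$ for $j>0$ by the Kawamata--Viehweg vanishing theorem (see \cite{fujino}). Hence $R^j\rho_*\cO_Y=0$ for $j>0$. The Koszul complex of $\lambda-c$ resolves the ideal of $Y^c$ by free $\cO_Y$-modules, so $R^1\rho_*$ of this ideal vanishes. Thus $\cO_Z=\rho_*\cO_Y\to\rho_*\cO_{Y^c}$ is surjective.

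Since $v\in\rho(E)$, the divisor $E\cap Y^c$ is not empty. Let $E^c$ be one of its components. It is mapped to $V\cap\{\lambda=c\}=\{v\}$. The maximal ideal $\fm_v$ is generated by the ideal of $V$ and the entries of $\lambda-c$. Hence $\fm_v\cO_{Y^c}=\cO_{Y^c}(-F_V|_{Y^c})$, and transversality gives $\ord_{E^c}(\fm_v)=\ord_E(\cI_V)$. Proposition \ref{prop-point} and (\ref{eq-compare}) now yield
$$2a(E,X,B+M)\geq1-\coeff_E\Theta\geq\tau_0(e,\epsilon/2)\ord_E(\cI_V).$$

(ii) Let $\cI_P$ be the ideal sheaf of $P$. By Cartan's Theorem A, it is generated near each point by finitely many global sections. Over a small Stein neighborhood of that point, take a resolution with $\cI_P\cO_Y=\cO_Y(-F_P)$ and with $B_Y$ and $F_P$ supported on $\Sigma$. Each component of $F_P$ is mapped to a point of $P$. By (i), the coefficients of $B_Y+\tau F_P$ are at most one.

We cover $Z$ by countably many compact sets, each contained in such a neighborhood, and apply Lemma \ref{lem-baire} to $\cF=\cI_P$. We obtain $h\in\cI_P(Z)$ such that, near each of these compact sets, $\ddiv(\rho^*h)=F_P+H$ with $H$ smooth and transversal to $\Sigma$. Then $B_Y+\tau F_P+\tau H$ has snc support and coefficients at most one.
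\end{proof}

\begin{cor}\label{cor-general}
In the situation of Theorem \ref{thm-cartier}, let $V\subsetneq Z$ be an irreducible analytic subset. Then there are a point $v\in V$ and a non-zero holomorphic function $h$ near $v$, vanishing on $V$, such that $(X,(B+\tau\ddiv(\pi^*h))+M)$ is generalized lc over a neighborhood of $v$.
\end{cor}

\begin{proof}
We shrink $Z$ around a smooth point of $V$, keeping $V$ connected. We take a resolution with $\cI_V\cO_Y=\cO_Y(-F_V)$ and with $B_Y$ and $F_V$ supported on $\Sigma$. Choose $v\in V$ outside the images of those components of $F_V$ that do not map onto $V$. By Theorem \ref{thm-cartier} (i), the coefficients of $B_Y+\tau F_V$ are at most one over a neighborhood of $v$. Let $h$ be a general $\C$-linear combination of generators of $\cI_V$ near $v$. Then $\ddiv(\rho^*h)-F_V$ is smooth and transversal to $\Sigma$, and the assertion follows.
\end{proof}

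\section{Boundedness of klt complements}\label{sec-compl}

Throughout this section, $d$, $p$, $\epsilon$, and $\Lambda$ are as in Theorem \ref{thm-main}. The closure of a DCC set is a DCC set, so we may assume that $\Lambda$ is closed and contains $0$ and $1$.

\subsection{The projective case}

The case where $Z$ is a point is due to Filipazzi--Moraga \cite{fm}. We include a proof in the form that we need.

\begin{lem}\label{lem-proj}
There is $n_2\in\Z_{>0}$, depending only on $d$, $p$, $\epsilon$, and $\Lambda$, with the following property. Let $(F,B+M)$ be a projective generalized $\epsilon$-lc pair of dimension at most $d$. Suppose that $F$ is of Fano type, the coefficients of $B$ lie in $\Lambda$, $p\bM$ is b-Cartier, and $L=-(K_F+B+M)$ is nef. Then there is $B^+\geq B$ such that $(F,B^++M)$ is generalized klt and $n_2(K_F+B^++M)\sim0$.
\end{lem}

\begin{proof}
We may fix $e=\dim F>0$. Passing to a small $\Q$-factorialization, we may assume that $F$ is $\Q$-factorial. We call a constant \emph{uniform} if it depends only on $d$, $p$, $\epsilon$, and $\Lambda$. Write $B=\sum b_jS_j$ with $b_j>0$, and put $S=\sum S_j$.

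\begin{stepb}
We find a uniform $c>0$ such that $(F,(B+D)+M)$ is a generalized klt pair whenever $-cS\leq D\leq cS$.

Lemmas \ref{lem-perturb} and \ref{lem-push} give a resolution and an $\frac\epsilon2$-lc pair $(F,B')$ such that $-(K_F+B')$ is ample and
$$a(E,F,B')\leq2a(E,F,B+M)$$
for every component $E$ of $\Sigma$. By (F1), there is a very ample divisor $H$ on $F$ with $H^e$ uniformly bounded. Put $A=2eH$, so that $K_F+A$ is nef by (F4). Then
$$A-B'=(K_F+A)-(K_F+B')\quad\text{and}\quad A-B=(K_F+A)+L+M$$
are pseudo-effective.

Let $\lambda$ be the least positive element of $\Lambda$. Then $A-\lambda S$ is pseudo-effective. Intersecting with $A^{e-1}$, we see that $S$ has at most $r$ components for a uniform $r$. By (F3), the pair $(F,B'+t\lambda S)$ is lc for a uniform $t\in(0,1]$. Put $c=t\lambda/4$. Then
$$c\ord_E(S)\leq\tfrac12a(E,F,B+M)$$
for every component $E$ of $\Sigma$, and $B-cS\geq0$. This $c$ has the required property.
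\end{stepb}

\begin{stepb}
We bound the intersection numbers of the $S_j$ with extremal curves.

The cone of curves of $F$ is spanned by finitely many curves. In each extremal ray, choose a curve $C$ of least $H$-degree. Let $-cS\leq D\leq cS$ and $\eta>0$. The sum of the nef part and the pullback of $\eta H$ is nef and big on the resolution. Hence
$$K_F+B+D+M+\eta H\sim_\R K_F+\Delta$$
for some klt pair $(F,\Delta)$. By (F4) and the minimality of $C$, this divisor has degree at least $-2e$ on $C$. Let $\eta$ tend to zero and take $D=\pm cS_j$. Since $L\cdot C\geq0$, we obtain
$$|S_j\cdot C|\leq2e/c.$$
\end{stepb}

\begin{stepb}
We raise the coefficients of $B$ to a finite set and conclude.

Let $I$ be the uniform integer given by (F1) and (F2). For $\beta\in\Lambda^r$, let $m_\beta$ be a common denominator of its entries. Choose $\eta_\beta\in(0,c)$ with
$$\frac{2er\eta_\beta}{c}<\frac1{m_\beta pI}.$$
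By the DCC, the set of $b\in\Lambda^r$ with $0\leq\beta_j-b_j<\eta_\beta$ for all $j$ is a neighborhood of $\beta$ in $\Lambda^r$. Finitely many of these neighborhoods cover the compact space $\Lambda^r$.

We extend the coefficient vector of $B$ by zeros to a point of $\Lambda^r$. Let $\beta$ be the center of one of these finitely many neighborhoods containing it, and put $B^\sharp=\sum\beta_jS_j$. Then $B^\sharp\geq B$, and $(F,B^\sharp+M)$ is generalized klt by Step 1. For each curve $C$ chosen in Step 2,
$$(K_F+B^\sharp+M)\cdot C\leq(B^\sharp-B)\cdot C<\frac1{m_\beta pI}.$$
The divisor $L^\sharp=-m_\beta pI(K_F+B^\sharp+M)$ is Cartier and satisfies $L^\sharp\cdot C>-1$. Hence it is nef.

By (F5), the system $|kL^\sharp|$ is base point free for a uniform $k\geq2$. For a general member $T$, put
$$B^+=B^\sharp+\frac1{km_\beta pI}T.$$
Then $(F,B^++M)$ is generalized klt and $km_\beta pI(K_F+B^++M)\sim0$.
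\end{stepb}

We take for $n_2$ a common multiple of the finitely many integers $km_\beta pI$ that occur.
\end{proof}

\subsection{The linear system of complements}

Let $\tau$ be as in Theorem \ref{thm-cartier}, and fix an integer $q\geq\max\{2,1/\tau\}$. The set
$$\Lambda'=\bigl(\Lambda+\tfrac1q\Z_{\geq0}\bigr)\cap[0,1]$$
is again a closed DCC set of rational numbers. We define
$$n=p\cdot q\cdot n_1(d,p,\Lambda')\cdot n_2.$$

\begin{defn}\label{defn-fixed}
Let $\pi\colon(X,B+M)\to Z$ be as in Theorem \ref{thm-main}. We put
$$\cF=\pi_*\bigl(\omega_X^{[-n]}(-nM-\lceil nB\rceil)\bigr).$$
This is a coherent sheaf, and it is non-zero by Theorem \ref{thm-has}. A non-zero section $s$ of $\cF$ over a connected open set is a meromorphic section of $\omega_X^{[-n]}(-nM)$. We denote its divisor by $nB_s$. Then $B_s\geq B$ and $n(K_X+B_s+M)\sim0$, and every divisor with these two properties arises in this way.

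On a resolution $Y$ on which $p\bM$ descends to a Cartier divisor, we may also regard $s$ as a meromorphic section of the line bundle $\omega_Y^{-n}(-nM_Y)$. We denote its divisor by $nB_{s,Y}$. Then $nB_{s,Y}$ is integral and
$$K_Y+B_{s,Y}+M_Y=g^*(K_X+B_s+M).$$

Now suppose that $s_1,\dots,s_r$ generate $\cF$ over a connected open set $U$. Let $Y\to\pi^{-1}(U)$ be a resolution as above on which they generate an invertible sheaf. We define the \emph{fixed part} $\Gamma$ on $Y$ by
$$nB_{s_i,Y}=n\Gamma+H_i,$$
where the $H_i$ are effective divisors with no common point.
\end{defn}

Every section of $\cF$ over an open subset of $U$ is locally a holomorphic combination of the $s_i$. Hence
\begin{equation}\label{eq-fixed}
B_{s,Y}\geq\Gamma
\end{equation}
wherever $s$ is defined.

\begin{prop}\label{prop-fixed}
Every coefficient of $\Gamma$ is less than one.
\end{prop}

\begin{proof}
Let $E$ be a prime divisor on $Y$, and put $V=\rho(E)$. By (\ref{eq-fixed}), it suffices to find a section $s$ of $\cF$ near one point of $V$ such that $B_{s,Y}$ has coefficient less than one along some component of the restriction of $E$. We may shrink $U$ around a point of $V$ and pass to a higher resolution.

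\begin{stepc}
We treat the case $V\neq U$.

Take $v$ and $h$ as in Corollary \ref{cor-general}, and put $D=\frac1q\ddiv(\pi^*h)$. Over a neighborhood of $v$, the pair $(X,(B+D)+M)$ is generalized lc. Its boundary coefficients lie in $\Lambda'$, and $-(K_X+B+D+M)$ is relatively nef. By Theorem \ref{thm-has}, after shrinking around $v$ there is $C\geq B+D$ such that $(X,C+M)$ is generalized lc and $n(K_X+C+M)\sim0$.

The divisor $nD$ is principal and $C-D\geq B$. Hence $C-D=B_s$ for a section $s$ of $\cF$ near $v$. Since $h$ vanishes on $V$, each component $E_0$ of the restriction of $E$ satisfies
$$a(E_0,X,B_s+M)=a(E_0,X,C+M)+\tfrac1q\ord_{E_0}(h)>0.$$
\end{stepc}

\begin{stepc}
We treat the case $V=U$.

We may assume that there is a klt pair $(X,\Delta)$ over $U$ with $-(K_X+\Delta)$ relatively ample, and that $\Sigma$ contains $E$ and the transform of $\Delta$. Consider the line bundle
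$$\cN=\omega_Y^{-n}(-nM_Y-\lceil nB_Y\rceil).$$
We have $\rho_*\cN\subset\cF|_U$. By Sard's theorem and Grauert's base change theorem, there is a smooth point $v\in U$ such that
\begin{itemize}
\item $\rho$ is smooth along $Y_v=\rho^{-1}(v)$, and $Y_v$ is transversal to the strata of $\Sigma$,
\item the images of the $g$-exceptional divisors meet $\pi^{-1}(v)$ in codimension at least two, and
\item $(\rho_*\cN)_v\to H^0(Y_v,\cN|_{Y_v})$ is surjective.
\end{itemize}

Let $F$ be the normalization of $\pi^{-1}(v)$. Pushing forward $B_Y|_{Y_v}$ and $M_Y|_{Y_v}$ along the birational morphism $Y_v\to F$, we obtain a generalized $\epsilon$-lc pair $(F,B_F+M_F)$. The same procedure applied to $\Delta$ shows that $F$ is of Fano type. The remaining hypotheses of Lemma \ref{lem-proj} are inherited from $X$.

Let $B_F^+$ be given by that lemma, and let $B^+_{Y_v}$ be the boundary part of its crepant pullback to $Y_v$. Then $nB^+_{Y_v}$ is the divisor of a meromorphic section of $\omega_{Y_v}^{-n}(-nM_Y|_{Y_v})$. It is integral and at least $nB_Y|_{Y_v}$, hence at least $\lceil nB_Y\rceil|_{Y_v}$. So this section is a holomorphic section of $\cN|_{Y_v}$, and it extends to a section $s$ of $\cF$ near $v$.

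Let $E_v$ be a component of $E\cap Y_v$, and let $E_0$ be the component of the restriction of $E$ that contains it. The order of a holomorphic section along $E_0$ is at most the order of its restriction along $E_v$. Therefore
$$\coeff_{E_0}B_{s,Y}\leq\coeff_{E_v}B^+_{Y_v}<1.$$
\end{stepc}

In both cases we have found the required section.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Cartan's Theorem A, each point of $Z$ has a connected Stein neighborhood over which $\cF$ is generated by finitely many non-zero global sections. After shrinking it, we have a resolution as in Definition \ref{defn-fixed} whose fixed part is supported on an snc divisor. We choose countably many such neighborhoods $U_j$, with compact subsets $W_j\subset U_j$ covering $Z$. Let $Y_j$, $\Gamma_j$, and $\Sigma_j$ be the corresponding resolutions, fixed parts, and snc divisors.

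Let $s\in\cF(Z)$ be given by Lemma \ref{lem-baire}, and put $B^+=B_s$. Then $B^+\geq B$ and $n(K_X+B^++M)\sim0$ on $X$. Over a neighborhood of $W_j$ we have
$$B_{s,Y_j}=\Gamma_j+\tfrac1nH_j,$$
where $H_j$ is smooth and transversal to $\Sigma_j$. The coefficients of this divisor lie in $\frac1n\Z$. They are less than one by Proposition \ref{prop-fixed} and because $n\geq2$. Hence $(X,B^++M)$ is generalized $\frac1n$-lc.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-alg}]
The sheaf $\cF$ of Definition \ref{defn-fixed} is now algebraic, and it is generated by finitely many global sections $s_i$. Proper direct images commute with analytification, so the $s_i$ also generate the analytic sheaf. Take an algebraic resolution on which the fixed part $\Gamma$ is defined and has snc support. Proposition \ref{prop-fixed} shows that the coefficients of $\Gamma$ are less than one. By Bertini's theorem, $B^+=B_s$ has the required properties for a general $\C$-linear combination $s$ of the $s_i$.
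\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-base}]
Take $B^+$ as in Theorem \ref{thm-main}. Its coefficients lie in $\frac1n\Z$. We apply the canonical bundle formula of \cite[Theorems 1.1 and 4.9]{has} to $(X,B^++M)\to Z$. Near any point of $Z$, it gives a generalized klt pair $(Z,G+N)$ with nef part $\bN$ such that $q'\bN$ is b-Cartier and
$$q'(K_X+B^++M)\sim q'\pi^*(K_Z+G+N).$$
Here $q'$ depends only on $d$, $p$, and $n$.

Thus $nq'\pi^*(K_Z+G+N)$ is the divisor of a meromorphic function. This function is constant on the general fibers of $\pi$, so it comes from $Z$. Hence $nq'(K_Z+G+N)\sim0$. The generalized log discrepancies of $(Z,G+N)$ are therefore positive multiples of $\delta=1/(nq')$. If $K_Z$ is $\Q$-Cartier, the negativity lemma shows that the log discrepancies of $Z$ are at least those of $(Z,G+N)$.
\end{proof}

\begin{rem}
The bound $\epsilon$, the Fano type condition, and the Stein condition are all needed in Theorem \ref{thm-main}, even when $B=0$ and $\bM=0$.
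\begin{itemize}
\item Let $X=Z$ be the cone over a rational normal curve of degree $m\geq2$. It has a divisor of log discrepancy $2/m$, so a klt $n$-complement forces $n\geq m/2$.
\item Let $X\to Z$ be a minimal elliptic fibration over a disc with a multiple fiber $mF$, where $F$ is smooth. Near $F$, we have $K_X\sim(m-1)F$, and a klt complement has the form $aF$ with $0\leq a<1$. The relation $n(K_X+aF)\sim0$ means that $m$ divides $n(1-a)$. Hence $n\geq m$.
\item A compact curve $X=Z$ of genus two has no global complement at all.
\end{itemize}
\end{rem}

\end{document}
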